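# Gaussian and factorial decay of one-body correlations of impenetrable SU(N) particles in one-dimensional lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-distance one-body correlations of impenetrable SU(N) fermions and bosons with a frozen flavor pattern. For patterns whose runs of equal flavor have a maximal length $r$, we obtain the exact asymptotics, amplitude included. In the ground state at filling $n$, the leading factor at distance $x$ is $[\cos(\pi n/2)]^{x^2}$ for every $r$. At every positive temperature the decay is factorial, proportional to $e^{-\beta px}(r\beta)^x/x!$, where $p$ is the pressure. This law holds for arbitrary finite-range density interactions, and it shows that the stretched exponential found numerically for $r=1$ is not asymptotic. For unbounded runs, ground-state correlations have a Gaussian bound if and only if the run lengths have a Gaussian tail, and every stretching exponent between 1 and 2 occurs. The statements on unbounded runs are proved for all bosonic patterns and for generic fermionic ones.

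## I. Introduction

Equilibrium one-body correlations in one dimension usually follow a power law in gapless ground states and an exponential in gapped or thermal states. Multicomponent particles with infinite on-site repulsion, a limit that can be approached in optical lattices, allow for other laws. Such particles cannot pass each other, so wave functions factorize into a charge part and a flavor part [1]. Every ordered sequence of flavors labels a separate sector.

Much of the analytical work concerns the incoherent mixture of all sectors. There, one-body correlations have determinant representations [2,3] and decay exponentially even at zero temperature [4–6]. Zhang, Vidmar, and Rigol [7] considered instead the sectors in which consecutive particles always differ in flavor, which they called the model of distinguishable quantum particles (DQPs). They found numerically a Gaussian decay in the ground state. At finite temperature they fitted their data to $\exp[-(x/x_0)^\gamma]$, with $\gamma$ falling from 2 toward 1, and concluded that the decay becomes exponential at high temperature. They also asked under which conditions the Gaussian law occurs.

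Here we derive the asymptotic laws for general flavor patterns. We prove the Gaussian law, with its exact width and prefactor, whenever the runs of equal flavor are bounded. For unbounded runs we identify the threshold at which it fails. At positive temperature we show that the decay is neither exponential nor stretched exponential. It is factorial, and its form is the same for all finite-range density interactions, integrable or not.

Our ground-state analysis builds on Widom's theorem for Toeplitz determinants [8], which is known to govern the emptiness formation probability of free lattice fermions [9]. For DQPs, the Gaussian law is a short step from that theorem. To our knowledge, the results for general patterns and the factorial law have not been obtained before.

Section II introduces the model and separates flavor from charge. Section III treats the ground state and Sec. IV finite temperatures. Section V summarizes the results and their limits. Three technical arguments are given in the appendices.

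## II. Setup and Formalism

### A. Model and flavor patterns

We consider an open chain with at most one particle per site, and

$$
\hat H=-\sum_{l,\sigma}\left[\hat f^{(\sigma)\dagger}_l\hat f^{(\sigma)}_{l+1}+{\rm H.c.}\right]+\hat V,\qquad \hat V=\sum_{|X|\ge2}\Phi_X\prod_{l\in X}\hat n_l . \tag{1}
$$

Here $\hat n_l$ is the total occupation of site $l$. The real couplings $\Phi_X$ are translation invariant and vanish when the set $X$ has diameter larger than $R$. Reference [7] has $\hat V=0$. We set $\eta=-1$ for fermions and $\eta=+1$ for bosons.

The flavors $\sigma_1,\sigma_2,\dots$, read from left to right, are conserved. In a basis ordered by position, $\hat H$ acts in every sector as the same spinless-fermion Hamiltonian. As in Ref. [7], the charge state $\hat\rho$ is either its ground state at filling $0<n<1$ or its grand-canonical state at temperature $T=1/\beta$ and chemical potential $\mu$. We take $\hat V=0$ at $T=0$ and allow any $\hat V$ at $T>0$. We work in the bulk of the infinite chain. For $T>0$ this limit exists by Araki's theorem [10].

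We draw the pattern from any shift-invariant distribution, for example a periodic pattern with a random offset. It will enter only through the nonincreasing sequence

$$
w_m=\Pr(\sigma_1=\sigma_2=\dots=\sigma_{m+1}),\qquad w_0=1. \tag{2}
$$

The *longest run* is $r$ if $w_{r-1}>0=w_r$. DQPs have $r=1$, and for them no average over patterns is needed.

### B. Spin-charge decoupling

We study $C(x)=\sum_\sigma\langle\hat f^{(\sigma)\dagger}_x\hat f^{(\sigma)}_0\rangle$ for $x\ge1$, averaged over the pattern. The operator moves a particle past the $m$ particles between sites $0$ and $x$, which produces a sign $\eta^m$. The pattern is unchanged exactly when these $m+1$ particles have the same flavor. Therefore

$$
C(x)=\sum_{m=0}^{x-1}\eta^m w_mK_m(x),\qquad K_m(x)=\sum_S\langle S\cup\{0\}|\hat\rho|S\cup\{x\}\rangle . \tag{3}
$$

The sum is over sets $S$ of occupied sites that avoid $0$ and $x$ and have $m$ elements between them. Decompositions of this kind are standard [1,3,11].

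All off-diagonal elements of the charge Hamiltonian are nonpositive, so $K_m\ge0$. In particular, the fermionic $|C(x)|$ never exceeds the bosonic $C(x)$.

We write $\mathcal N_x$ for the number of particles on $x$ consecutive sites and $P_m(x)=\Pr(\mathcal N_x=m)$. The symbol $\sim$ means that the ratio of the two sides tends to 1.

## III. Ground state

### A. Determinant representation

The charge state is the Fermi sea, with $Q_{ll'}=\langle\hat c_l^\dagger\hat c_{l'}\rangle=\sin[\pi n(l-l')]/[\pi(l-l')]$. Let $q_m(x)$ be the probability that site $0$ is occupied, site $x$ is empty, and $m$ particles lie between them. The Cauchy–Schwarz inequality in Eq. (3) and reflection symmetry give

$$
K_m(x)\le q_m(x)\le P_m(x). \tag{4}
$$

By Wick's theorem,

$$
\mathcal D_x(z)\equiv\sum_mP_m(x)z^m=\det\left[\delta_{ll'}+(z-1)Q_{ll'}\right]_{l,l'=1}^{x}. \tag{5}
$$

This is the Toeplitz determinant whose symbol equals $z$ for $|\theta|\le\pi n$ and 1 elsewhere. By Heine's integral formula, $\mathcal N_x$ is therefore distributed as the number of eigenvalues of a Haar-random $x\times x$ unitary matrix on the arc $|\theta|\le\pi n$.

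Similarly, define

$$
F_x(z)\equiv\sum_m(-z)^mK_m(x)=\Big\langle\hat c_x^\dagger\hat c_0\prod_{0<l<x}[1+(z-1)\hat n_l]\Big\rangle .
$$

Expand the product and use Wick's theorem. Up to a sign, $(z-1)F_x(z)$ is the minor of the matrix $\mathbf I+(z-1)\mathbf Q$ on sites $0,\dots,x$ with row $0$ and column $x$ deleted. The Desnanot–Jacobi identity for this symmetric Toeplitz matrix then reads

$$
(1-z)^2F_x(z)^2=\mathcal D_x(z)^2-\mathcal D_{x+1}(z)\,\mathcal D_{x-1}(z). \tag{6}
$$

### B. Patterns with bounded runs

Let $s=\sin(\pi n/2)$, $c=\cos(\pi n/2)$, and $\omega=(1+s)/(1-s)$. Appendix A shows that, for fixed $m$,

$$
P_m(x)\sim B_m(x)\equiv\frac{2^{1/12}e^{3\zeta'(-1)}}{(sx)^{1/4}}\;\frac{\prod_{j=0}^{m-1}j!}{(2\pi)^{m/2}}\left(\frac{c^2}{8sx}\right)^{m^2/2}\omega^{mx}\,c^{x^2}. \tag{7}
$$

This is the lattice version of a formula of Basor, Tracy, and Widom [12]. It agrees with Slepian's asymptotics for the eigenvalues of $\mathbf Q$ [13].

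**Theorem 1.** *Let $T=0$ and $\hat V=0$. For every pattern with longest run $r$, and for either statistics,*

$$
C(x)\sim\eta^{r-1}\,w_{r-1}\,s\,B_{r-1}(x). \tag{8}
$$

*Proof.* We compare the coefficients of $z^{2m}$ in Eq. (6). By Eq. (7), $B_iB_j/B_m^2$ is exponentially small if $i+j<2m$, and it is $O(x^{-(i-j)^2/4})$ if $i+j=2m$. Together with Eq. (4), this shows that the coefficient on the left is $K_m^2+o(B_m^2)$.

On the right, we use

$$
\frac{B_i(x+1)B_j(x-1)}{B_i(x)B_j(x)}\to c^2\omega^{i-j}.
$$

Again only $i=j=m$ contributes at leading order, and the coefficient is $[1-c^2+o(1)]B_m^2$. Since $K_m\ge0$, we obtain $K_m\sim sB_m$. As $\omega>1$, the term $m=r-1$ dominates Eq. (3). ∎

For DQPs, Eq. (8) becomes

$$
C(x)\sim2^{1/12}e^{3\zeta'(-1)}\,s^{3/4}\,x^{-1/4}\,e^{-x^2/x_0^2},\qquad x_0=\left[-\ln\cos\frac{\pi n}{2}\right]^{-1/2}.
$$

The product $nx_0$ decreases from $\sqrt8/\pi\approx0.90$ at low filling to $0.85$ at half filling. The fit in Ref. [7] gave $0.88$. Longer runs leave $x_0$ unchanged and modify only the subleading factors.

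### C. Patterns with unbounded runs

We now need $K_m(x)$ for $m$ of order $x$. For probability measures $\nu$ on the unit circle, define

$$
\mathcal I(y)=\min\Big\{-\iint\ln|e^{i\theta}-e^{i\theta'}|\,d\nu(\theta)\,d\nu(\theta')\;:\;\nu([-\pi n,\pi n])=y\Big\}.
$$

Equilibrium problems of this type are solved explicitly in Refs. [14,15]. We only need general properties of $\mathcal I$.

The eigenvalue distribution of a Haar unitary obeys a large deviation principle with speed $x^2$, and its rate function is the double integral above [16]. The mass of an arc is continuous at every measure of finite energy, because such a measure has no atoms. Hence the contraction principle [17] applies, and $\mathcal N_x/x$ has rate function $\mathcal I$.

This function is convex, lower semicontinuous, and finite on $[0,1]$, and hence continuous. It vanishes only at $y=n$. Moreover, $\mathcal I(0)=-\ln c$, since $c$ is the logarithmic capacity of the complementary arc. Consequently,

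$$
\ln\Pr(\mathcal N_x\le yx)=-x^2\mathcal I(y)+o(x^2),\qquad0\le y\le n. \tag{9}
$$

At $y=0$ we have used Eq. (7). The error is uniform in $y$, by monotonicity and continuity.

Equation (4) turns this into an upper bound on $K_m$. The matching lower bound, proved in Appendix B, is

$$
K_m\ge q_m\,e^{-5\sqrt{x\ln(1/q_m)}},\qquad q_m\ge\frac1x\Pr(\mathcal N_x\le m)\Pr(\mathcal N_x>m). \tag{10}
$$

For fermions, the signs in Eq. (3) can cause cancellations. For instance, $C(x)$ vanishes at even $x$ in the polarized half-filled chain. We therefore introduce the *$t$-dilution* of a pattern, for $0<t<1$. Cut each bond between equal neighbors independently with probability $1-t$, and color the resulting runs alternately with two flavors. This replaces $w_m$ by $t^mw_m$, and it leaves all tail conditions below unchanged.

**Theorem 2.** *Let $T=0$ and $\hat V=0$. The following statements hold for bosons.*

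*(a) One has $|C(x)|\le e^{-\epsilon x^2}$ for some $\epsilon>0$ and all large $x$ if and only if $w_m\le e^{-\epsilon'm^2}$ for some $\epsilon'>0$ and all large $m$.*

*(b) If $-\ln w_m\sim am^\gamma$ with $a>0$ and $\gamma>1$, then*

$$
-\ln|C(x)|\sim\begin{cases}a\,(nx)^\gamma,&1<\gamma<2,\\[2pt] x^2\min_{0\le y\le n}\left[\mathcal I(y)+ay^2\right],&\gamma=2,\\[2pt] -x^2\ln c,&\gamma>2.\end{cases} \tag{11}
$$

*For fermions, the upper bounds on $|C|$ hold for every pattern. Given any pattern, (a) and (b) hold in full for its $t$-dilution, for almost every $t$.*

*Proof.* We treat bosons here and fermions in Appendix C. Equation (4) and the monotonicity of $w_m$ give, for $0<y<n$,

$$
C(x)\le\Pr(\mathcal N_x\le yx)+w_{\lceil yx\rceil}. \tag{12}
$$

For a lower bound, note that $\sum_mq_m=n(1-n)+Q_{0x}^2\ge n(1-n)$. By Eq. (4), the terms with $|m-nx|>\delta x$ contribute $o(1)$ to this sum, for any $\delta>0$. Hence there is an index $m_x=nx+o(x)$ with $q_{m_x}\ge n(1-n)/(2x)$. The first inequality in Eq. (10) gives

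$$
C(x)\ge w_{m_x}\,e^{-O(\sqrt{x\ln x})}. \tag{13}
$$

Part (a) follows from Eqs. (9), (12), and (13), since $w_x\le w_{m_x}$. The case $\gamma<2$ follows from the same equations on letting $y\to n$. For $\gamma>2$, let $y\to0$ in Eq. (12) and use $C\ge K_0\sim sB_0$.

For $\gamma=2$, Eqs. (4) and (9) give

$$
w_mK_m\le\exp[-am^2-x^2\mathcal I(m/x)+o(x^2)]
$$

uniformly for $m\le nx$. Each remaining term is at most $w_{\lceil nx\rceil}$, which corresponds to $y=n$ in Eq. (11). Conversely, take $m=\lfloor yx\rfloor$ with $y<n$. Then $\Pr(\mathcal N_x>m)\to1$, so Eqs. (9) and (10) give $\ln K_m\ge-x^2\mathcal I(y)-o(x^2)$. Optimizing over $y$ completes the proof. ∎

Every case of Eq. (11) occurs with two flavors. Take independent run lengths $\ell$ with probability proportional to $e^{-a\ell^\gamma}$, so that $w_m=\mathbb E(\ell-m)_+/\mathbb E\ell$. Stretched exponentials with $1<\gamma<2$ are thus true asymptotic laws of ground states.

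## IV. Finite temperature

### A. World-line representation

Expanding in the hopping gives the usual world-line representation [18]. Let $d\xi$ be the measure on nearest-neighbor paths $\xi(\tau)$, $0\le\tau\le\beta$, that sums over the visited sites and integrates over the ordered jump times. Paths with a given starting point and $j$ jumps have mass at most $(2\beta)^j/j!$.

A matrix element of the unnormalized Gibbs operator is an integral over families of paths that never occupy a site simultaneously. The weight is $\exp(-\int_0^\beta V\,d\tau)$ times a factor $e^{\beta\mu}$ per path. Set

$$
v=\sum_{X\ni0}|\Phi_X|,\qquad\kappa=e^{\beta(|\mu|+v)}.
$$

Adding a path that avoids the others multiplies the weight by a factor between $1/\kappa$ and $\kappa$.

Since particles keep their order, every path in a trace is a closed loop. For an interval $J$, let $\mathbb P_J$ be the normalized weight of the loop configurations in which $J$ is empty at $\tau=0$. For any set $\mathcal B$ of loops with $d\xi$-mass $\Lambda(\mathcal B)$,

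$$
\mathbb P_J(\text{no loop belongs to }\mathcal B)\ge e^{-\kappa\Lambda(\mathcal B)}. \tag{14}
$$

Indeed, a configuration with $j$ loops in $\mathcal B$ arises from one with none by adding $j$ unordered loops. This multiplies the total weight by at most $[\kappa\Lambda(\mathcal B)]^j/j!$, and summing over $j$ gives Eq. (14).

Taking $J$ empty, and $\mathcal B$ to be the loops that start in a given interval, shows that $P_0(x)\ge e^{-O(x)}$.

Let $\mathcal B_k$ be the set of loops that start outside $J$ and visit more than $k$ of its sites. If such a loop starts at distance $d$ from $J$, it makes at least $2(d+k)$ jumps. Hence, uniformly in $J$ and in the system size,

$$
\Lambda(\mathcal B_k)\le\lambda_k\equiv\sum_{j>2k}j\,\frac{(2\beta)^j}{j!},\qquad\lambda_k\to0\ \text{ as }k\to\infty. \tag{15}
$$

Now consider $K_{r-1}(x)$, with $J=[0,x]$. The particles outside $J$ form loops. The other $r$ particles follow open paths $\xi_i$ from $y_{i-1}$ to $y_i$, where $0=y_0<y_1<\dots<y_r=x$. In a finite chain we therefore have the exact identity

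$$
K_{r-1}(x)=P_0(x+1)\,e^{r\beta\mu}\;\mathbb E_J\sum_{y_1<\dots<y_{r-1}}\int d\xi_1\cdots d\xi_r\;\chi\;e^{-\int_0^\beta\Delta V\,d\tau}. \tag{16}
$$

Here $\chi$ is the indicator that no collision occurs, and $\Delta V$ is the interaction energy added by the open paths, so $|\Delta V|\le rv$.

If the $y_i$ are summed without restriction, the mass of the open paths is bounded by a modified Bessel function,

$$
I_x(2r\beta)=\sum_{j\ge0}\frac{(r\beta)^{x+2j}}{j!\,(x+j)!}\le\frac{(r\beta)^x}{x!}\,e^{(r\beta)^2/(x+1)}. \tag{17}
$$

The term $j=0$ is the mass of the paths that only jump forward.

### B. Patterns with bounded runs

Let $Z_L$ be the grand partition function of the charge sector on $L$ sites, and define the pressure by $\beta p=\lim_{L\to\infty}L^{-1}\ln Z_L$.

**Theorem 3.** *Fix $T>0$, $\mu$, and any interaction of the form in Eq. (1). The limit $A=\lim_{x\to\infty}e^{\beta px}P_0(x)$ exists and satisfies $0<A<\infty$. For every pattern with longest run $r$, and for either statistics,*

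$$
C(x)\sim\eta^{r-1}\,w_{r-1}\,A\,e^{r\beta\mu}\,e^{-\beta p(x+1)}\,\frac{(r\beta)^x}{x!}. \tag{18}
$$

*Proof.* We first show that, for every fixed $r$,

$$
K_{r-1}(x)\sim P_0(x+1)\,e^{r\beta\mu}\,\frac{(r\beta)^x}{x!}. \tag{19}
$$

The idea is that the open paths move so fast that they decouple from all other particles.

By Eq. (17), forward-only paths carry all but a vanishing fraction of the mass in Eq. (16). After normalization, they are generated by placing $x$ independent uniform jumps in $\{1,\dots,r\}\times[0,\beta]$. By the Glivenko–Cantelli theorem, all but a vanishing fraction of them satisfy

$$
\xi_i(\tau)=\frac xr\left(i-1+\frac\tau\beta\right)+o(x)
$$

uniformly in $\tau$. We call these tuples regular.

Fix $k$ and $0<\delta<\beta/2$. For large $x$, the paths of a regular tuple stay in $J$ and remain more than $R$ apart. For $\delta\le\tau\le\beta-\delta$ they lie in $[k+R,\,x-k-R]$.

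Let $\mathcal B'_\delta$ be the set of loops in $\mathcal B_0$ that jump during $[0,\delta]\cup[\beta-\delta,\beta]$. As in Eq. (15),

$$
\Lambda(\mathcal B'_\delta)\le\frac{2\delta}{\beta}\sum_jj^2\frac{(2\beta)^j}{j!}=O(\delta).
$$

By Eq. (14), with probability $1-O(\lambda_k+\delta)$ no loop belongs to $\mathcal B_k\cup\mathcal B'_\delta$. In that event the loops stay outside $J$ during the two short time windows. At all other times they are more than $R$ away from a regular tuple. Hence $\chi=1$ and $|\int\Delta V\,d\tau|\le2rv\delta$.

In all remaining cases the integrand of Eq. (16) lies between $0$ and $e^{r\beta v}$. These estimates are uniform in $L$. Letting $L\to\infty$, then $x\to\infty$, and finally $k\to\infty$ and $\delta\to0$ proves Eq. (19).

It remains to treat $P_0$. Let $W(\ell,x,\ell')$ be the total loop weight on a chain of $\ell+x+\ell'$ sites whose middle $x$ sites are empty at $\tau=0$. If $x\ge2k+R$ and no loop belongs to $\mathcal B_k$, the left and right loops neither meet nor interact. The weight of such configurations is thus independent of $x$. Equation (14) gives

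$$
|\ln W(\ell,x,\ell')-\ln W(\ell,y,\ell')|\le\kappa\lambda_k\qquad\text{for }x,y\ge2k+R.
$$

As $\ell,\ell'\to\infty$, we have $W(\ell,x,\ell')/Z_{\ell+x+\ell'}\to P_0(x)>0$. Therefore every limit point of $\ln(Z_{L+y}/Z_{L+x})$ as $L\to\infty$ lies within $\kappa\lambda_k$ of $\ln[P_0(x)/P_0(y)]$. The Cesàro mean of this sequence tends to $\beta p(y-x)$, so

$$
\left|\ln[e^{\beta px}P_0(x)]-\ln[e^{\beta py}P_0(y)]\right|\le\kappa\lambda_k .
$$

The sequence $\ln[e^{\beta px}P_0(x)]$ is thus Cauchy, which proves the claim about $A$. Finally, Eq. (19) shows that the term $m=r-1$ dominates Eq. (3). ∎

For $\hat V=0$, the constants follow from the strong Szegő theorem for $P_0$ [9]:

$$
\beta p=u_0,\qquad A=\exp\sum_{j\ge1}ju_j^2,\qquad u_j=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\cos(jk)\ln\left[1+e^{\beta(2\cos k+\mu)}\right].
$$

For free DQPs, $K_0/P_0$ is, up to a sign, a Verblunsky coefficient of a weight whose inverse is entire. Its faster-than-exponential decay is consistent with the Nevai–Totik theorem [19]. The proof above uses no determinants. It also covers the Néel sector of the $t$–$J_z$ chain, where the Ising coupling acts as a density interaction.

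For DQPs, Eq. (18) gives

$$
-\ln C(x)=x\left[\ln(xT)+p/T-1\right]+O(\ln x).
$$

This is not asymptotic to a multiple of $x^\gamma$ for any $\gamma$, at any temperature. The leading expression has logarithmic slope $1+1/[\ln(xT)+p/T-1]$. This suggests why fits over a finite window return exponents above 1 that drift toward 1 with increasing $T$ [7].

### C. Patterns with unbounded runs

**Theorem 4.** *Under the conditions on $T$, $\mu$, and $\hat V$ in Theorem 3, suppose that $-\ln w_m\sim am^\gamma$ with $a>0$ and $\gamma>1$. For bosons,*

$$
\ln|C(x)|=-\left(1-\gamma^{-1}\right)x\ln x+O(x). \tag{20}
$$

*For fermions, the upper bound always holds, and Eq. (20) holds for almost every $t$-dilution of the pattern.*

*Proof.* Equations (16) and (17) give $K_{r-1}(x)\le e^{O(x)}(r/x)^x$, uniformly for $1\le r\le x$.

The reverse bound holds uniformly for $r\le x/2$. Keep only the configurations with no loop in $\mathcal B_0$, which have probability at least $e^{-\kappa\lambda_0}$. Fix the $y_i$ so that $2\le y_i-y_{i-1}\le2x/r$. Let each open path jump only forward, with its first jump before $\beta/2$ and all others after $\beta/2$. No collisions occur, and these paths have mass at least $(\beta/2)^x(2x/r)^{-x}$. Since $P_0(x+1)\ge e^{-O(x)}$ and the remaining factors are at least $\kappa^{-r}$, we obtain $K_{r-1}(x)\ge e^{-O(x)}(r/x)^x$.

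The maximum over $r$ of $\ln w_{r-1}+x\ln(r/x)$ equals $-(1-\gamma^{-1})x\ln x+O(x)$. This value is reached, up to $O(x)$, at $r=\lceil x^{1/\gamma}\rceil$. Equation (3) now gives the bosonic result. Fermions are treated in Appendix C. ∎

## V. Summary

We have shown that the decay of one-body correlations of impenetrable SU(N) particles is set by the runs of equal flavor in the frozen pattern. In the ground state, the Gaussian law of DQPs extends with the same width to all patterns with bounded runs. For bosons and generic fermionic patterns, it survives precisely as long as the run lengths have a Gaussian tail. At positive temperature, bounded runs give a factorial law whose form does not depend on the interaction. Interactions enter only through the pressure and the amplitude of the emptiness formation probability.

Three questions remain open. For fermions with unbounded runs, we have proved the lower bounds only for generic patterns. Our ground-state results assume $\hat V=0$. Finally, Theorem 3 holds at fixed temperature and does not describe the crossover at $x$ of order $1/T$. For hole probabilities in the continuum, that crossover involves a phase transition [20].

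## Appendix A: Counting probabilities

Let $\Gamma$ be the arc $\pi n\le|\phi|\le\pi$, and let $D_M[g]$ be the $M\times M$ Toeplitz determinant of a symbol $g$ supported on $\Gamma$. Widom's theorem [8] (see also Ref. [14]) states that, for $U$ real, even, and smooth on $\Gamma$,

$$
D_M[e^U]\sim2^{1/12}e^{3\zeta'(-1)}(sM)^{-1/4}c^{M^2}\exp\Big(M\tilde U_0+\sum_{k\ge1}k\tilde U_k^2\Big). \tag{A1}
$$

The $\tilde U_k$ are the Fourier coefficients of $U$ in the variable $\vartheta$ defined by $\cos^2(\phi/2)=c^2\sin^2(\vartheta/2)$.

Heine's formula for Eq. (5) gives, with $M=x-m$ and $g_\theta(\phi)=\prod_{j=1}^m|e^{i\phi}-e^{i\theta_j}|^2$,

$$
P_m(x)=\frac1{m!}\int_{[-\pi n,\pi n]^m}\prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^2\,D_M[g_\theta]\prod_j\frac{d\theta_j}{2\pi}. \tag{A2}
$$

At $\theta=0$ we use $|e^{i\phi}-1|^2=(1+s)^2|1+\omega^{-1}e^{i\vartheta}|^2$. For $U=\ln g_0$, this gives $\tilde U_0=2m\ln(1+s)$ and $\sum_kk\tilde U_k^2=m^2\ln[(1+s)^2/4s]$. Hence

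$$
D_M[g_0]\sim B_0(x)\,\omega^{mx}\,(c/4s)^{m^2}. \tag{A3}
$$

Next, $D_M[g_\theta]/D_M[g_0]=\mathbb E\,e^{\sum_ih(\phi_i)}$ with $h=\ln(g_\theta/g_0)$. The expectation refers to the $M$-point unitary ensemble on $\Gamma$ with weight $g_0$. For a real function $h$ with Lipschitz constant $\mathrm{Lip}(h)$ in the variable $e^{i\phi}$,

$$
0\le\ln\mathbb E\,e^{\sum_ih(\phi_i)}-\mathbb E\sum_ih(\phi_i)\le\tfrac12\mathrm{Lip}(h)^2. \tag{A4}
$$

This is a commutator estimate of the kind used in Ref. [21]. To prove it, let $\Pi$ project onto polynomials of degree less than $M$ for the weight $g_0e^{th}$. Then

$$
\partial_t^2\ln\mathbb E\,e^{t\sum h}=\tfrac12\|[\Pi,h]\|_{\rm HS}^2\le\tfrac12\mathrm{Lip}(h)^2\,\|[\Pi,e^{i\phi}]\|_{\rm HS}^2\le\mathrm{Lip}(h)^2 .
$$

The last step holds because $[\Pi,e^{i\phi}]$ consists of two rank-one blocks of norm at most 1. Integrating twice in $t$ gives Eq. (A4).

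By symmetry, only the even part of $h$ contributes to the mean. It is

$$
h_{\rm even}(\phi)=\sum_j\ln\left[1-\frac{1-\cos\theta_j}{1-\cos\phi}\right].
$$

Equations (A1) and (A4) imply $M^{-1}\mathbb E\sum_iU(\phi_i)\to\tilde U_0$ for smooth even $U$. For $U=1/(1-\cos\phi)$ one finds $\tilde U_0=1/(2s)$. Setting $\theta_j=t_j/\sqrt x$, we have $\mathrm{Lip}(h)\to0$, and so

$$
D_M[g_\theta]/D_M[g_0]\to e^{-\sum_jt_j^2/4s}.
$$

To apply dominated convergence, consider the factors of $g_\theta$ separately. If $|\theta_j|\le\pi n/2$, the contribution to $h$ has a bounded Lipschitz constant, and its even part is at most $-(1-\cos\theta_j)/2$. Otherwise, increase the factor to $|e^{i\phi}-e^{i\theta_j}|^2+\epsilon$. For small fixed $\epsilon$, its contribution again has a bounded Lipschitz constant, and its even part is below a negative constant. Equation (A4) then bounds the ratio by a constant times $e^{-b\sum_jt_j^2}$ for some $b>0$, on the whole domain.

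The Gaussian integral that remains in Eq. (A2) is

$$
\frac1{m!}\int_{\mathbb R^m}\prod_{i<j}(\theta_i-\theta_j)^2\,e^{-x\sum_j\theta_j^2/4s}\prod_j\frac{d\theta_j}{2\pi}=\frac{\prod_{j=0}^{m-1}j!}{(2\pi)^{m/2}}\left(\frac{2s}{x}\right)^{m^2/2}.
$$

Multiplying by Eq. (A3) gives Eq. (7).

## Appendix B: Lower bounds on the charge amplitudes

We use the fact that occupations in a free-fermion state are negatively associated [22]. This means that increasing functions of disjoint sets of sites have nonpositive covariance.

For the bound on $q_m$, consider the windows $[j,j+x-1]$ with $0\le j\le x$. The first and last are disjoint. With probability at least $\Pr(\mathcal N_x>m)\Pr(\mathcal N_x\le m)$, the first holds more than $m$ particles and the last at most $m$. In that event the count drops from $m+1$ to $m$ at one of the $x$ steps. Each such drop has probability $q_m$, which proves the second inequality in Eq. (10).

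For the bound on $K_m$, we obtain the Fermi sea as a limit of rings with $L$ sites and an odd number of particles. The wave function is $\psi(S)\propto\prod_{l<l'}\sin[\pi(l'-l)/L]>0$, with the product over occupied sites. Define

$$
g(l)=\ln\left|\frac{\sin[\pi(l-x)/L]}{\sin(\pi l/L)}\right|,\qquad g(0)=g(x)=0 .
$$

Then $\psi(S\cup\{x\})/\psi(S\cup\{0\})=\exp\sum_{l\in S}g(l)$. Let $\mathcal A$ be the event that defines $q_m$. Jensen's inequality gives

$$
K_m\ge q_m\exp\mathbb E\Big[\sum_lg(l)\,(n_l-\bar n)\,\Big|\,\mathcal A\Big]. \tag{B1}
$$

We could subtract the mean occupation $\bar n$ because $g(x-l)=-g(l)$.

At distance $d$ from $\{0,x\}$ we have $|g|\le\ln(1+\pi x/2d)$, and each $d$ occurs at most four times. Since $\int_0^\infty\ln^2(1+1/u)\,du=\pi^2/3$, it follows that $\|g\|_2^2\le2\pi^3x/3<25x$.

Let $h$ have a fixed sign and put $Y=\sum_lh(l)(n_l-\bar n)$. Negative association and Hoeffding's lemma give $\mathbb Ee^{\lambda Y}\le e^{\lambda^2\|h\|_2^2/8}$ for $\lambda>0$. Also, $e^{\lambda\mathbb E[Y|\mathcal A]}\le\mathbb Ee^{\lambda Y}/q_m$. Optimizing over $\lambda$ yields

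$$
\mathbb E[Y|\mathcal A]\le\|h\|_2\sqrt{\tfrac12\ln(1/q_m)} .
$$

Apply this to the positive and negative parts of $-g$, each of norm $\|g\|_2/\sqrt2$. The exponent in Eq. (B1) is then at least $-5\sqrt{x\ln(1/q_m)}$. Letting $L\to\infty$ proves the first inequality in Eq. (10).

## Appendix C: Fermionic signs

Consider a nonzero polynomial $G(t)=\sum_mG_mt^m$ of degree $d\le x$, with roots $t_j$. Suppose that $t\in(0,1)$ is at distance at least $x^{-3}$ from every root. Then $|t-t_j|\ge\max(1,|t_j|)/(2x^3)$. Since $|G_m|\le2^d|G_d|\prod_j\max(1,|t_j|)$, we obtain

$$
|G(t)|\ge(4x^3)^{-d}\max_m|G_m|. \tag{C1}
$$

The excluded values of $t$ have measure at most $2x^{-2}$. For any sequence of such polynomials indexed by $x$, the Borel–Cantelli lemma shows that almost every $t$ satisfies Eq. (C1) for all large $x$.

The fermionic correlation of the $t$-diluted pattern is the polynomial $C_t(x)=\sum_{m<x}(-t)^mw_mK_m(x)$. Let $C_{\rm B}$ be the bosonic correlation of the undiluted pattern. For almost every $t$ and all large $x$,

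$$
e^{-O(x\ln x)}\,C_{\rm B}(x)\le|C_t(x)|\le C_{\rm B}(x).
$$

Since $x\ln x=o(x^\gamma)$ for $\gamma>1$, this completes the proof of Theorem 2.

For Theorem 4, choose $1/\gamma<\alpha<1$. The terms with $m>x^\alpha$ sum to at most $\exp[-ax^{\alpha\gamma}/2+O(x)]$, which is negligible compared with Eq. (20). The remaining polynomial has degree at most $x^\alpha$, and it contains the term with $m+1=\lceil x^{1/\gamma}\rceil$. Equation (C1) then loses only a factor $e^{-o(x)}$, which proves Eq. (20) for almost every $t$.
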